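# HYPERBOLIC HÉNON-LIKE MAPPINGS WHICH CANNOT BE STRAIGHTENED

Claude

*Autonomous unpublished manuscript*

Every polynomial-like mapping is conjugate to a polynomial. This paper shows that the corresponding statement for Hénon-like mappings fails in every degree, even for hyperbolic mappings with arbitrarily small Jacobian. In particular:

1. Any list of at most $e^{\kappa N}$ integers between $2N$ and $3N$ is the list of periods of the sinks of a hyperbolic Hénon-like mapping of degree two.
2. Almost none of these mappings is topologically conjugate to a Hénon mapping, even on the set of bounded orbits.
3. In every degree $d\ge3$ there is a hyperbolic Hénon-like mapping whose set $K_-$ is knotted. No iterate of it is conjugate near $K$ to a Hénon mapping.

## Introduction

The straightening theorem of Douady and Hubbard [DH] says that a polynomial-like mapping is conjugate, near its filled Julia set, to a polynomial of the same degree. Because of it, a family with finitely many parameters exhibits all the dynamics of an infinite dimensional class.

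Oberste-Vorth [O] introduced Hénon-like mappings to play the same role in two variables. He observed that such a mapping can have both an attracting and a repelling cycle, which a Hénon mapping cannot. He then suggested [O, p. 19] that straightening might still hold for mappings which contract volumes.

Much of the later theory has supported the analogy. Hubbard and Oberste-Vorth [HO] used these mappings to describe perturbations of hyperbolic polynomials. Dujardin [Du] and Dinh and Sibony [DS] showed that they have invariant currents and a measure of maximal entropy, just as Hénon mappings do.

The obstructions known to me for contracting mappings are moduli of stability. The closest result is that of Hazard, Martens and Tresser [HMT]. They showed that no family with finitely many parameters contains every topological type of real area-contracting Hénon-like mapping, even at zero entropy. Such moduli require a failure of hyperbolicity. They leave open whether straightening holds for hyperbolic mappings, which have only countably many types.

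We show that it does not.

**Main Theorem.** *For every $d\ge2$ and $\varepsilon>0$ there is a nonempty open set of hyperbolic Hénon-like mappings of degree $d$, with $|\det dF|<\varepsilon$ on the whole bidisc, none of which is topologically conjugate near $K$ to a Hénon mapping of any degree.*

"Hénon-like" has the meaning which has been standard since [Du] and [DS]. The definitions of [O] are compared with it in Chapter 5.

Chapter 1 fixes the definitions. Chapter 2 constructs mappings of degree two with prescribed sinks. Chapter 3 shows that Hénon mappings are too few to account for them, which settles $d=2$. Chapter 4 settles $d\ge3$ by a topological obstruction, which also survives iteration. Chapter 5 shows that the examples can be chosen to be automorphisms of $\mathbb C^2$.

## 1. Hénon-Like Mappings

Let $B=D_1\times D_2$, where $D_1,D_2\subset\mathbb C$ are bounded convex domains. Set $\partial B_V=\partial D_1\times\overline D_2$ and $\partial B_H=\overline D_1\times\partial D_2$.

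**Definition 1.1.** An injective analytic mapping $F$ of a neighborhood of $\overline B$ into $\mathbb C^2$ is *Hénon-like* if
$$F(\partial B_V)\cap\overline B=\emptyset\qquad\text{and}\qquad F(\overline B)\cap\partial B_H=\emptyset .$$

Let $K_+$ and $K_-$ be the sets of points having an infinite forward, respectively backward, orbit in $B$. They are closed in $B$, and $K=K_+\cap K_-$ is compact. Perturbations are measured uniformly on a neighborhood of $\overline B$.

A *horizontal curve* is a closed analytic curve in $B$ whose closure misses $\partial B_H$. Its degree is that of its projection to $D_1$. We use two facts from [Du] and [DS].

* There is an integer $d$, the *degree* of $F$, such that for every horizontal curve $\Gamma$ the curve $F(\Gamma)\cap B$ is horizontal of degree $d\cdot\deg\Gamma$. We always assume $d\ge2$.
* There is a closed positive $(1,1)$-current $S$ on $B$, supported on $K_-$, whose vertical slices have mass one and which satisfies $F_*S=d\cdot S$.

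A *Hénon mapping* $H$ is a composition of mappings $(x,y)\mapsto(p(x)-ay,x)$ with $\deg p\ge2$ and $a\neq0$. Up to conjugacy these are all the polynomial automorphisms with nontrivial dynamics. The following facts are in [FM] and [BS].

* $H$ is Hénon-like on a large bidisc and has $\deg H$ fixed points, counted with multiplicity. In degree two it is conjugate to some $H_{a,c}(x,y)=(x^2+c-ay,x)$.
* The sets $K_\pm(H)\subset\mathbb C^2$ of points with bounded forward or backward orbit are the zero sets of continuous functions $G_\pm\ge0$. The function $\max(G_+,G_-)$ is proper, and $G_+\circ H=(\deg H)G_+$.
* For large $R$, the set $U_-=\mathbb C^2\setminus K_-(H)$ is the increasing union of the sets $H^n(V_-)$, where $V_-=\{|y|>\max(|x|,R)\}$.

Two mappings are *conjugate on $K$* if their restrictions to their sets $K$ are topologically conjugate. They are *conjugate near $K$* if such a conjugacy extends to a conjugating homeomorphism between neighborhoods. A *sink* is an attracting cycle.

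**Definition 1.2.** $F$ is *hyperbolic* if it has finitely many sinks and the set $\Lambda$ of points of $K$ not attracted to them is a hyperbolic set of saddle type.

The following is the cone criterion of Alekseev and Moser [Mo], which is also the tool used in [O].

**Lemma 1.3.** *Suppose that, in some continuous frame over a compact invariant set, the matrix $(A_{ij})$ of $dF$ satisfies*
$$|A_{11}|>1+|A_{12}|,\qquad |A_{21}|+|A_{22}|<1 .$$
*Then the set is hyperbolic of saddle type.*

*Proof.* In the maximum norm, $dF$ expands the cone $|\xi_2|\le|\xi_1|$ and maps it strictly into itself. Likewise $dF^{-1}$ expands the cone $|\xi_1|\le|\xi_2|$ and maps it strictly into itself. **QED**

*Remark.* A small perturbation of a hyperbolic mapping is hyperbolic and has sinks of the same periods. Indeed, $K$ varies upper semicontinuously, and its points outside a fixed neighborhood of $\Lambda$ reach trapping neighborhoods of the sinks in bounded time. The remaining orbits stay where the cone conditions persist.

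## 2. Prescribing the Sinks in Degree Two

A quadratic-like mapping has at most one sink. In two variables there can be many [N]. We need the complete list of their periods to be at our disposal.

**Theorem 2.1.** *For every $\varepsilon>0$ there is $\kappa>0$ such that the following holds for all large $N$. Let $n_1,\dots,n_k$ be integers in $[2N,3N]$, repetitions allowed, with $1\le k\le e^{\kappa N}$. Then there is a hyperbolic Hénon-like mapping of degree two, with $|\det dF|<\varepsilon$ on $\overline B$, which has exactly $k$ sinks, of periods $n_1,\dots,n_k$.*

Set
$$w=2^{2-N},\qquad \sigma=w^{1/3},\qquad \eta=w^{1/4},\qquad \delta=w^{24}.$$
All estimates are for $N\to\infty$ and are uniform in the list. A quantity is *negligible* if it is $O(w^A)$ for every $A$. The bidisc is the product of a thin ellipse and a thin rectangle:
$$D_1=\{2\cos\theta : |\operatorname{Im}\theta|<w\},\qquad D_2=\{|\operatorname{Re}y|<3,\ |\operatorname{Im}y|<4w\}.$$

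Let $T(x)=x^2-2$ and $\chi(x)=e^{-x^2/\sigma^2}$. The mapping is $F=(P,g)$, where
$$P(x,y)=T(x)+b(y)\chi(x),\qquad g(x,y)=x-\beta yx^{201}.$$
Here $\beta>0$ is fixed so small that $\beta yx^{201}$ and its first partial derivatives have modulus at most $\min(1,\varepsilon)/100$ for $|x|,|y|\le4$. The function $b$ is chosen below. When an orbit arrives at the fold $x=0$, its second coordinate records its recent past, and $b$ uses this record to select a critical value.

For $|\operatorname{Re}x|\le8$ and $|\operatorname{Im}x|\le6w$ we have
$$\chi(x)=(1+o(1))\,e^{-(\operatorname{Re}x)^2/\sigma^2}.\tag{2.1}$$
In particular $\chi$ has argument $o(1)$ there, and is negligible if $|\operatorname{Re}x|\ge\eta$.

**Words.** Let $h_\pm(x)=\pm\sqrt{x+2}$ be the inverse branches of $T$ on $[-2,2]$. For a word $\omega=\omega_1\cdots\omega_n$ in the signs $\pm$, put $h_\omega=h_{\omega_1}\circ\dots\circ h_{\omega_n}$ and $z(\omega)=h_\omega(0)$.

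Call $\omega$ *good* if it has no two consecutive plus signs. A good word has $z(\omega)\le\sqrt2$. Its suffixes are good too, so $z(\omega)\ge-\sqrt{2+\sqrt2}$, and hence
$$|h_\pm(z(\omega))|>1/3\qquad\text{for every good word }\omega,\text{ including the empty word.}\tag{2.2}$$

Put $\mu=3^{-201}\beta$, and let $m$ be the largest integer with $\mu^m\ge\sqrt\eta$. Then $m$ is asymptotic to a positive multiple of $N$, and $m<N/4$. There are at least $2^{m/2}$ good words of length $m$. Choose $\kappa$ so that $e^{\kappa N}\le2^{m/2}$ for large $N$.

**Pasts.** For a word $\omega$ of length $m$, let $z_i=z_i(\omega)$ be the value of $z$ on its suffix of length $i$. Define the interval
$$I_\omega=\{\,g(z_1,g(z_2,\dots g(z_m,y)\dots)) : -3\le y\le3\,\}.$$

If $\gamma$ is good and $\omega\ne\gamma$, then $\operatorname{dist}(I_\gamma,I_\omega)\ge\mu^m$. To see this, take the least $i$ with $z_i(\omega)\ne z_i(\gamma)$. These two numbers are opposite and of modulus greater than $1/3$, so the corresponding values of $g$ differ by more than $1/2$. The remaining $i-1$ mappings $g(z_l,\cdot)$ are common to both words, and they are affine with slopes of modulus at least $\mu$.

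Choose good words $\gamma^1,\dots,\gamma^k$ of length $m$ with $I_{\gamma^1}<\dots<I_{\gamma^k}$. For $1\le j<k$ put $t_j=\max I_{\gamma^j}+\mu^m/2$. Then $t_j$ separates $I_{\gamma^j}$ from $I_{\gamma^{j+1}}$, and
$$\operatorname{dist}(t_j,I_\omega)\ge\sqrt\eta/2\qquad\text{for every word }\omega\text{ of length }m.\tag{2.3}$$
With $t_0=-\infty$ and $t_k=+\infty$, define the *plateaus*
$$R_j=\{y\in D_2 : t_{j-1}+\eta<\operatorname{Re}y<t_j-\eta\}.$$

**Futures.** Choose distinct good words $\alpha^1,\dots,\alpha^k$ of length $m$. The intervals $h_-h_+^Nh_{\alpha^j}([-2,2])$ have disjoint interiors; number the words so that these intervals are in increasing order. Let
$$v_j=z\big((-)\,(+)^N\,\alpha^j\,(-)^{\,n_j-N-2m-2}\,\gamma^j\big),\qquad b_j=v_j+2 .$$

This word has length $n_j-1$, so $T^{n_j-1}(v_j)=0$. By (2.2), the earlier points of this orbit have modulus greater than $1/3$. Since $v_j=-2\cos(2^{-N-1}\theta)$ for some $\theta\in(0,\pi)$,
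$$0<b_1<\dots<b_k<w^2/6 .$$

**The function $b$.** Put
$$b(y)=b_1+\delta^4y+\sum_{j=1}^{k-1}\frac{b_{j+1}-b_j}{\sigma\sqrt\pi}\int_{-\infty}^{y-t_j}\chi(s)\,ds .$$
On $D^+=\{|\operatorname{Re}y|<3.5,\ |\operatorname{Im}y|<5w\}$, formula (2.1) gives
$$|b|\le w^2/2,\qquad \arg b'=o(1),\qquad \delta^4\le|b'|=O(w^2/\sigma).\tag{2.4}$$
On the plateau $R_j$ it gives
$$|b-b_j|\le4\delta^4,\qquad |b'|\le2\delta^4.\tag{2.5}$$

**Lemma 2.2.** *$F$ is Hénon-like of degree two, and $|\det dF|<\varepsilon$ on $\overline B$.*

*Proof.* Since $g$ is real at real points, on $\overline B$ we have
$$|\operatorname{Im}g|\le1.01|\operatorname{Im}x|+0.01|\operatorname{Im}y|<3w,\qquad |\operatorname{Re}g|<2.1 .$$
So $g(\overline B)\subset D_2$.

The curve $T(\partial D_1)$ is a confocal ellipse, at distance at least $2(\cosh2w-\cosh w)\ge3w^2$ from $\overline D_1$. As $|P-T|\le w^2$, the boundary conditions hold, and the degree is two by Rouché's theorem. The bound on the Jacobian follows from $|P_x|\le5$, $|g_y|\le\varepsilon/100$ and $P_y=o(1)$.

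It remains to prove injectivity. For $u,y\in D^+$, the contraction principle gives a unique solution $X=X(u,y)$ of $g(X,y)=u$ with $|X|<4$. It is analytic and real at real points, and $|\operatorname{Im}X|\le6w$. The points $(X(u,y),y)$ fill a neighborhood $\Omega$ of $\overline B$, and
$$F(X(u,y),y)=(A(u,y),u),\qquad\text{where } A(u,y)=P(X(u,y),y).\tag{2.6}$$
Differentiating,
$$\frac{\partial A}{\partial y}=2\beta X^{202}\,\frac{1-b(y)\chi(X)/\sigma^2}{g_x(X,y)}+b'(y)\chi(X).$$

The fraction lies within $1/50$ of $1$, and the second term has argument $o(1)$. If $|X|\ge\sqrt w$, then $X^{202}$ has argument $o(1)$, so both terms have positive real part. If $|X|\le\sqrt w$, the first term is $O(w^{101})$, while the second has real part at least $w^{96}/2$.

Thus $\operatorname{Re}\partial A/\partial y>0$. Since $D^+$ is convex, each $A(u,\cdot)$ is injective. Hence $F$ is injective on $\Omega$. **QED**

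**Lemma 2.3.** *If $(x_0,y_0)\in K_-$ and $|x_0|\le2\eta$, then $y_0$ lies on a plateau.*

*Proof.* The bounds on the derivatives of $g$ show, for any orbit segment $(x_{-i},y_{-i})_{0\le i\le m}$ in $B$, that
$$\operatorname{dist}(y_0,I_\omega)\le2\max_{1\le i\le m}|x_{-i}-z_i(\omega)|+4w .\tag{2.7}$$
By (2.3), it suffices to find $\omega$ for which this maximum is $O(\eta)$.

Let $d_T(x,x')$ be the least value of $|\theta-\theta'|$ with $x=2\cos\theta$ and $x'=2\cos\theta'$. This is a metric. The product formula for a difference of cosines gives $d_T(x,x')=O(|x-x'|^{1/2})$ when $|x-x'|$ is small. Hence $d_T(T(x_{-i-1}),x_{-i})=O(w)$.

Start with $z_0=0$, so that $d_T(x_0,z_0)=O(\eta)$. Given $z_i$, halving angles yields a preimage $z_{i+1}$ of $z_i$ under $T$ with
$$d_T(x_{-i-1},z_{i+1})\le\tfrac12 d_T(x_{-i},z_i)+O(w).$$
All these distances are therefore $O(\eta)$, and so are the Euclidean ones. **QED**

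On $K$, the first coordinate of $F$ will now be governed by mappings of one variable. Call $f:D_1\to\mathbb C$ *admissible of type $j$* if $f=T+b_j\chi+e$, where $e$ is a constant with $|e|\le\delta^2$.

Let $r=10^{-4N}$. For $1\le i\le n_j$, let $\Delta_{j,i}$ be the closed disc of radius $10^{i-n_j}r$ about $T^{i-1}(v_j)$. The last disc of every chain is $\Delta_0=\{|x|\le r\}$. All the radii are at least $\delta$, and the concentric discs $2\Delta_{j,i}$ of twice the radius lie in $D_1$.

Let $U$ be the complement in $D_1$ of all the discs $\Delta_{j,i}$. Let $\rho$ be the density of the Poincaré metric on the components of $U$, normalized so that the unit disc has density $1$ at its center. Since $\operatorname{diam}U<5$, we have $\rho\ge1/5$.

**Lemma 2.4.** *Let $f$ be admissible of type $j$.*

*(a) $f(2\Delta_0)\subset0.9\Delta_{j,1}$, and $f(2\Delta_{l,i})\subset0.9\Delta_{l,i+1}$ for all $l$ and all $i<n_l$.*

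*(b) If $f(x)\in U$, then $x\in U$, $\rho(x)\le1/\delta$, and*
$$\rho(f(x))\,|f'(x)|\ge(1+\delta/5)\,\rho(x).$$

*Proof.* On $2\Delta_0$ we have $|f-v_j|\le8r^2+\delta^2$, whereas $\Delta_{j,1}$ has radius at least $10^{-3N}r$. On the other doubled discs, $\chi$ is negligible and $|T'|\le4.1$. This proves (a).

As in Lemma 2.2, $f(\partial D_1)$ is at distance at least $w^2$ from $D_1$, so $f$ is proper over $D_1$. Its derivative $2x(1-b_j\chi/\sigma^2)$ vanishes only at $0$, and $f(0)\notin U$. So $f:f^{-1}(U)\to U$ is a covering, and hence a local isometry of Poincaré metrics.

By (a) and the bound $|f'|\le5$, the set $f^{-1}(U)$ is at distance at least $\delta$ from $\mathbb C\setminus U$. This gives the first two claims of (b). It also shows that $\zeta\mapsto\zeta+(\delta/5)(\zeta-x)$ maps $f^{-1}(U)$ into $U$. Schwarz' Lemma applied to this mapping, as in [EH], gives the third claim. **QED**

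*Proof of Theorem 2.1.* Suppose that $(x,y)\in B$, and that either $y\in R_j$ or $|x|>2\eta$. By (2.5) or (2.1), respectively, there is an admissible $f$ of type $j$ with
$$P(x,y)=f(x),\qquad P_x(x,y)=(1+O(\delta^2))f'(x),\qquad |P_y(x,y)|\le3\delta^4.\tag{2.8}$$
By Lemma 2.3, this applies for some $j$ at every point of $K$.

Take a point of $\Delta_0\times R_j$. By (2.8) and Lemma 2.4(a), its first coordinate passes through $\Delta_{j,1},\Delta_{j,2},\dots$ and first returns to $\Delta_0$ at time $n_j$, landing in $0.9\Delta_0$. By (2.7), its second coordinate is then within $O(w)$ of $I_{\gamma^j}$, and it has imaginary part of modulus at most $3w$.

So $F^{n_j}$ maps $\Delta_0\times R_j$ into a compact subset of its interior. It therefore has an attracting fixed point there, which attracts the whole set. This gives $k$ distinct sinks, of periods $n_1,\dots,n_k$.

A point of $K$ whose first coordinate is not in $U$ eventually has first coordinate in $\Delta_0$. By Lemma 2.3 it is then attracted to one of these sinks. So on the compact invariant set $\Lambda$ of the remaining points of $K$, the first coordinate always lies in $U$.

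Over $\Lambda$, use the coordinates $(\rho(x)\xi_1,\ \xi_2/40)$ on tangent vectors. By (2.8) and Lemma 2.4(b),
$$|A_{11}|\ge1+\delta/6,\qquad|A_{12}|\le120\delta^3,\qquad|A_{21}|\le1/4,\qquad|A_{22}|\le1/100 .$$
By Lemma 1.3, $\Lambda$ is hyperbolic of saddle type. In particular there are no other sinks. **QED**

## 3. Counting the Sinks of Hénon Mappings

The *census* of a mapping is the vector $(s_{2N},\dots,s_{3N})$, where $s_n$ is the number of its sinks of period $n$. Theorem 2.1 realizes every census with $1\le s_n\le e^{\kappa N}/(N+1)$. For large $N$ there are at least $e^{\kappa N^2/2}$ of these.

**Theorem 3.1.** *There is an absolute constant $C$ such that, for all but at most $C^N$ censuses, neither the mapping of Theorem 2.1 nor any sufficiently small perturbation of it is conjugate on $K$ to a Hénon mapping.*

This proves the Main Theorem for $d=2$. The Hénon mapping is not assumed to be hyperbolic or to contract volumes, so we first show that the census can be read from the dynamics on $K$. The next lemma compares fixed point indices of iterates, in the spirit of [SS].

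**Lemma 3.2.** *Let $G$ be a local biholomorphism of $\mathbb C^2$ fixing $0$. If $0$ is the only bi-infinite orbit in some closed ball $E$ about $0$, then $d_0G$ has no eigenvalue of modulus one.*

*Proof.* Put $G_t=tG$. By compactness, for $t$ in a small disc about $1$, no bi-infinite orbit of $G_t$ in $E$ touches $\partial E$. So for every $p$ the number $\nu_p$ of solutions in $E^p$ of
$$z_{i+1}=G_t(z_i),\qquad i\in\mathbb Z/p,$$
counted with multiplicity, is finite and independent of $t$.

Suppose that an eigenvalue $\lambda$ has modulus one. For a large prime $p$, no eigenvalue of $d_0G$ is a primitive $p$-th root of unity, but $t_0\lambda$ is one for some $t_0$ in our disc. Near any fixed point of $G_t$, with derivative $L$, we can write
$$G_t^p-\mathrm{Id}=M\cdot(G_t-\mathrm{Id}),$$
where the analytic matrix $M$ equals $I+L+\dots+L^{p-1}$ at that point.

For $t=1$ this matrix is invertible at $0$, so $\nu_p=\nu_1$. For $t=t_0$, the multiplicity of each fixed point is at least as large for $G_t^p$ as for $G_t$. At $0$ it is strictly larger, because $L^p-I$ has smaller rank than $L-I$ and so the two ideals differ. Thus $\nu_p>\nu_1$, a contradiction. **QED**

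**Lemma 3.3.** *A hyperbolic cycle of a Hénon-like mapping is a sink if and only if no other point of $K$ tends to it under backward iteration.*

*Proof.* Sinks clearly have this property. Let $q$ be a saddle or a source of period $n$. There is a small closed analytic disc $\Delta$ through $q$, with $F^{-n}(\Delta)\subset\operatorname{int}\Delta$, whose points tend to the cycle under backward iteration. For a saddle take a local unstable manifold, and for a source take an invariant axis of the Poincaré–Dulac normal form.

Suppose that $\Delta\cap K_+=\{q\}$. Then the compact annulus $\Delta\setminus F^{-n}(\operatorname{int}\Delta)$ leaves $B$ in bounded time. Put $\Gamma_0=\Delta$ and $\Gamma_{i+1}=F(\Gamma_i)\cap B$. For large $i$, the set $\Gamma_i$ is a nonempty horizontal curve and $\Gamma_{i+n}=\Gamma_i$. This contradicts $\deg\Gamma_{i+n}=d^n\deg\Gamma_i$. **QED**

**Lemma 3.4.** *The mappings $H_{a,c}$ all of whose cycles are hyperbolic have at most $C^N$ different censuses.*

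*Proof.* The fixed points of $H_{a,c}^n$ are the solutions of
$$x_i^2=x_{i+1}+ax_{i-1}-c,\qquad i\in\mathbb Z/n .$$
The quotient $\mathcal A$ of $\mathbb C[a,c][x_1,\dots,x_n]$ by these relations is free over $\mathbb C[a,c]$, with the square-free monomials as a basis. Reduction to this basis never raises the total degree in $(a,c,x)$.

The matrix $dH_{a,c}^n$ has entries of total degree at most $n$. It therefore acts on $\mathcal A^2$ by a matrix $M_n(a,c)$ of size $2^{n+1}$ with entries of degree at most $2n$. The eigenvalues $\lambda_i$ of $M_n$ are the multipliers of the fixed points of $H_{a,c}^n$. Hence
$$Q_n=\det(I-M_n\otimes\overline{M_n})=\prod_{i,j}(1-\lambda_i\overline{\lambda_j})$$
is a real polynomial on $\mathbb C^2=\mathbb R^4$, of degree at most $4n\cdot4^{n+1}$, which vanishes whenever a multiplier has modulus one. It is not identically zero, because at $a=c=0$ every $\lambda_i$ is $0$ or $2^n$.

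Let $Q=|a|^2\prod_{n\le3N}Q_n$. On each component of $\{Q\ne0\}$, the cycles of period at most $3N$ are hyperbolic and move continuously, so the census is constant. A mapping all of whose cycles are hyperbolic has the same census as its neighbors, and $\{Q\neq0\}$ is dense. So it suffices to count components.

The set $\{Q\neq0\}$ is homeomorphic to $\{tQ=1\}\subset\mathbb R^5$. By Milnor's bound [Mi], a hypersurface of degree $D$ in $\mathbb R^5$ has at most $D(2D-1)^4$ components. Here $D=O(N\,64^N)$. **QED**

*Proof of Theorem 3.1.* Let $F$ be one of the mappings in question, and suppose that it is conjugate on $K$ to a Hénon mapping $H$. Every cycle of $F$ is hyperbolic, so it is the only bi-infinite orbit in some neighborhood of itself. All bounded orbits of $H$ lie in $K(H)$, so the cycles of $H$ have the same property. By Lemma 3.2 they are hyperbolic, and by Lemma 3.3 the mappings $F$ and $H$ have the same census.

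The second coordinate of $F$ maps $\overline B$ into $D_2$. So the second fixed point equation determines $y$ analytically in terms of $x$, and by Rouché's theorem the first then has two solutions. The fixed points of $H$ are simple, so $\deg H=2$. Now apply Lemma 3.4. **QED**

## 4. Knotted Hénon-Like Mappings

The count above says nothing about high iterates of $F$, since Hénon mappings of high degree have many parameters. From degree three on there is an obstruction which applies to all iterates.

**Theorem 4.1.** *For every $d\ge3$ and $\varepsilon>0$ there is a nonempty open set of hyperbolic Hénon-like mappings of degree $d$, with $|\det dF|<\varepsilon$ and with a fixed point as their only sink, such that no iterate $F^m$, $m\ge1$, is conjugate near $K$ to a Hénon mapping.*

We will find 2-cycles with twisted coefficients, arbitrarily close to the sink, which do not bound in the complement of $K_-$. First we show that Hénon mappings have no such cycles. The Morse theory argument is that of Andreotti and Narasimhan [AN].

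**Lemma 4.2.** *Let $H$ be a Hénon mapping, $E\subset\mathbb C^2$ an open ball, and $\mathcal L$ a local system on $U_-$. Then $H_2(E\cap U_-;\mathcal L)=0$.*

*Proof.* The support $Z$ of a given cycle lies in $E\cap V$ for some $V=H^n(V_-)$. The domain $V$ is Stein and has the homotopy type of a circle.

Take a strictly plurisubharmonic exhaustion $\psi_0\ge0$ of $V$ and a number $c>\max_Z\psi_0$. Add to $\psi_0$ a large multiple of a smooth convex radial function which vanishes on a smaller concentric ball containing $Z$ and is positive outside it. After a small perturbation we obtain a strictly plurisubharmonic Morse exhaustion $\psi$ with $Z\subset\{\psi\le c\}\subset E$.

The critical points of $\psi$ have index at most two. So $H_2(\{\psi\le c\};\mathcal L)$ injects into $H_2(V;\mathcal L)=0$. **QED**

**A knotted disc.** We use a theorem of Rudolph ([R1], [R2]; see [Ha, Theorem 4.2]). Every finite sequence of conjugates of the standard generators $\sigma_i$ of the braid group on $d$ strands is the braid monodromy of a piece $C$ of a smooth algebraic curve. This piece is a $d$-sheeted simple branched covering of the closed unit disc, unbranched over the circle. Baader, Kutzschebauch and Wold [BKW] used Rudolph's construction to produce knotted holomorphic discs.

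Take the sequence
$$\sigma_1^3\sigma_2\sigma_1^{-3},\quad\sigma_2,\quad\sigma_3,\ \dots,\ \sigma_{d-1}.$$
The $d-1$ corresponding transpositions act transitively, so $C$ is a disc. By the Zariski–van Kampen theorem, the group of its complement is generated by meridians $e_1,\dots,e_d$, subject to $e_2=\dots=e_d$ and $\sigma_1^3(e_2)=e_2$. It is therefore the trefoil group
$$\langle e_1,e_2\mid e_1e_2e_1=e_2e_1e_2\rangle .$$

Parametrize $C$ by an isomorphism $(p,q)$ from the closed unit disc, with $p(0)=0$. It extends to an embedding of a slightly larger disc. The function $p$ is a Blaschke product of degree $d$ fixing $0$, so $|p'|>1$ on the unit circle.

Choose $r<1<R$ so close to $1$ that $(p,q)$ embeds a neighborhood of $\{|x|\le R\}$, that $|p'|>1$ for $r\le|x|\le R$, and that the branch values of $C$ lie in $\{|x|<r\}$. Let $D_1=\{|x|<R\}$, and let $D_2$ be a round disc about $0$ containing $q(\overline D_1)$. Put $B_r=\{|x|<r\}\times D_2$. From now on $C$ denotes the slightly larger disc $(p,q)(D_1)\cap B$.

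**Lemma 4.3.** *Let $\mathcal L$ be the rank one complex local system on $B\setminus C$ with monodromy $t=e^{i\pi/3}$ around meridians. There is a cycle $z$ in $B_r\setminus C$ which is nonzero in $H_2(B\setminus C;\mathcal L)$.*

*Proof.* The Fox derivatives of the trefoil relation are, up to units, $t^2-t+1=0$. Hence $H_0=0$ and $H_1\ne0$. Since $C$ is a disc, the open manifold $B\setminus C$ has Euler characteristic zero, and it follows that $H_2\ne0$. As $C$ is unbranched over $r\le|x|<R$, the inclusion of $B_r\setminus C$ in $B\setminus C$ is a homotopy equivalence. **QED**

**The mapping.** Choose an analytic vector $\nu(x)$ with $\det\big((p',q'),\nu\big)=1$, and set
$$F(x,y)=(p(x),q(x))+a\,y\,\nu(x).$$
For small $a\ne0$ the following hold.

1. $F$ is Hénon-like of degree $d$, its Jacobian is $O(a)$, and its second coordinate maps $\overline B$ into a closed disc $D_2'\subset D_2$ centered at $0$.
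2. $F(\overline{B_r})\subset B_r$, because $|p(x)|<|x|$ for $0<|x|<1$. So $B_r$ is attracted to a fixed point $o$.
3. $F$ is hyperbolic and has no other sink. Indeed, Lemma 1.3 applies on $r\le|x|\le R$ in the coordinates $(\xi_1,\xi_2/M)$, for a large constant $M$.
4. $B'=B\cap F^{-1}(B)$ is a bundle of discs over $D_2$, and $C$ is the image of its fiber over $0$.
5. $F(\overline B)$ misses the support of $z$.

These properties and Lemma 4.3 persist under small perturbations of $F$, which move $C$ by a small isotopy. They are all that we use.

The current $S$ defines a class $\tau\in H^2(B,B\setminus K_-;\mathbb R)$, and $F^*\tau=\tau/d$ on $B'$. Let $\ell\in H^1(B\setminus K_-;\mathbb R)$ be the corresponding linking number, so that $\ell(\partial\Sigma)=\tau(\Sigma)$. Since $B'$ is contractible, $F^*\ell=\ell/d$ on $B'\setminus K_-$. For $s\in\mathbb C$, let $\mathcal L_s$ be the local system on $B\setminus K_-$ with monodromy $e^{s\ell}$.

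**Lemma 4.4.** *Every neighborhood of $o$ contains a cycle which is nonzero in $H_2(B\setminus K_-;\mathcal L_s)$ for some $s$.*

*Proof.* Consider the open tube $\Theta=F(B')$ and the thinner tube $\Theta_0=F(B'\cap\{y\in D_2'\})$. The latter is closed in $B$ and contains both $C$ and $K_-$.

The open sets $B\setminus\Theta_0$ and $\Theta\setminus K_-$ cover $B\setminus K_-$. By property 4, their intersection has the homotopy type of a circle. By the Mayer–Vietoris sequence,
$$H_2(B\setminus\Theta_0;\mathcal L_s)\oplus H_2(\Theta\setminus K_-;\mathcal L_s)\longrightarrow H_2(B\setminus K_-;\mathcal L_s)\quad\text{is injective.}\tag{4.1}$$

The currents $S$ and $[y=0]$ have the same slice mass, so they define the same class in $H^2(B,B\setminus(D_1\times D_2'))\cong\mathbb R$. Pushing forward by $F$ shows that, on $B\setminus\Theta_0$, the class $d\cdot\ell$ is the linking number with $C$. Thus $\mathcal L_{s_0}\cong\mathcal L$ there, for $s_0=i\pi d/3$.

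The cycle $z$ lies in $B\setminus\Theta_0$. It does not bound there, since it does not bound in $B\setminus C$. By (4.1), it is nonzero in $H_2(B\setminus K_-;\mathcal L_{s_0})$.

Now suppose that a cycle $z'$ supported in $B_r$ is nonzero in $H_2(B\setminus K_-;\mathcal L_s)$. As $B_r\subset B'$, it is also a nonzero class of $B'\setminus K_-$. The mapping $F$ carries $B'\setminus K_-$ homeomorphically onto $\Theta\setminus K_-$, and carries $\mathcal L_s$ to $\mathcal L_{ds}$. By (4.1), $F(z')$ is nonzero in $H_2(B\setminus K_-;\mathcal L_{ds})$.

By induction every cycle $F^n(z)$ is nonzero, and the supports of these cycles shrink to $o$. **QED**

*Proof of Theorem 4.1.* Suppose that $h$ conjugates $F^m$ to a Hénon mapping $H$ near $K$. We must show that the local systems of Lemma 4.4, transported by $h$, extend to $U_-$.

For small $c>0$ let $W=\{G_+<c,\ G_-<c\}$ and $Y=K_-(H)\cap W$. The sets $W$ form a basis of neighborhoods of $K(H)$, and
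$$H^{-1}(Y)\subset Y,\qquad\bigcup_{n\ge0}H^n(Y)=K_-(H).$$
A point of $K_-(F)$ close to $K(F)$ also has its whole backward orbit close to $K(F)$. This is because the sets of points having $n$ forward and $n$ backward iterates in $B$ form a basis of neighborhoods of $K(F)$. Consequently, for small $c$,
$$h^{-1}(Y)=K_-(F)\cap h^{-1}(W).$$

Put $\tau_0=(h^{-1})^*\tau\in H^2(W,W\setminus Y;\mathbb R)$. It satisfies $H^*\tau_0=d^{-m}\tau_0$ on $W\cap H^{-1}(W)$. By excision, $d^{-mn}(H^{-n})^*\tau_0$ is a class in $H^2(O_n,U_-;\mathbb R)$, where $O_n=U_-\cup H^n(W)$.

The sets $O_n$ increase to $\mathbb C^2$, and these classes are compatible under restriction. They therefore come from a class in $H^2(\mathbb C^2,U_-;\mathbb R)$. Let $\hat\ell\in H^1(U_-;\mathbb R)$ be the corresponding linking number.

Let $E\subset W$ be a ball about $h(o)$. A loop $\gamma$ in $E\cap U_-$ bounds a chain $\Sigma$ in $E$, so
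$$\hat\ell(\gamma)=\tau_0(\Sigma)=\ell(h^{-1}\gamma).$$
Thus on $E\cap U_-$ the system $h_*\mathcal L_s$ is the restriction of the system on $U_-$ with monodromy $e^{s\hat\ell}$. By Lemma 4.2, every 2-cycle in $h^{-1}(E)\setminus K_-$ with coefficients in any $\mathcal L_s$ is a boundary. This contradicts Lemma 4.4. **QED**

This completes the proof of the Main Theorem.

## 5. Examples Which Are Automorphisms

Definition 2.2 of [O] asks, beyond our Definition 1.1, that $F^{-1}$ extend injectively to all of $\overline B$. This can be arranged.

**Proposition 5.1.** *In every degree, the open set of the Main Theorem can be chosen to contain restrictions of analytic automorphisms of $\mathbb C^2$.*

*Proof.* By the theorem of Andersén and Lempert [AL], a biholomorphism from a convex domain onto a Runge domain is a locally uniform limit of automorphisms. It is therefore enough to show that $F^{-1}$ is defined and injective on a Stein Runge domain containing $F(\overline B)$. The image of a slightly larger convex bidisc is then Runge.

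In Chapter 4, $F(\overline B)$ lies in an arbitrarily thin neighborhood of a closed disc in an affine algebraic curve. Such a disc is polynomially convex, so it has a basis of Stein Runge neighborhoods. The inverse of $F$ is defined on one of these, independently of $a$.

In Chapter 2, formula (2.6) shows that $F(\Omega)$ is the union of the disjoint graphs of $u\mapsto A(u,y)$ over $D^+$, for $y\in D^+$. By Słodkowski's theorem [S], this holomorphic motion extends to a motion of the whole plane. Let $Z$ be the part of $F(\Omega)$ where $u$ and $y$ range over a compact convex subset of $D^+$.

Every graph of the extended motion which misses $Z$ can be moved to infinity through such graphs. So $Z$ is polynomially convex by Oka's criterion. These sets exhaust $F(\Omega)$, which is therefore Runge. **QED**

*Remarks.* (1) Definition 1.1 of [O], for which the question was first raised, is narrower still. It requires the vertical slices of the extended inverse to be polynomial-like of degree $d$. The later theory dropped this condition, and the examples here are not claimed to satisfy it.

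(2) I do not know whether there is a hyperbolic Hénon-like mapping of degree two none of whose iterates can be straightened.

## List of References

**[AL]** Andersén, E., and Lempert, L., *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. **110** (1992), pp. 371–388.

**[AN]** Andreotti, A., and Narasimhan, R., *A topological property of Runge pairs*, Ann. of Math. **76** (1962), pp. 499–509.

**[BKW]** Baader, S., Kutzschebauch, F., and Wold, E. F., *Knotted holomorphic discs in $\mathbb C^2$*, J. Reine Angew. Math. **648** (2010), pp. 69–73.

**[BS]** Bedford, E., and Smillie, J., *Polynomial diffeomorphisms of $\mathbb C^2$: currents, equilibrium measure and hyperbolicity*, Invent. Math. **103** (1991), pp. 69–99.

**[DS]** Dinh, T.-C., and Sibony, N., *Geometry of currents, intersection theory and dynamics of horizontal-like maps*, Ann. Inst. Fourier **56** (2006), pp. 423–457.

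**[DH]** Douady, A., and Hubbard, J., *On the dynamics of polynomial-like mappings*, Ann. Sci. Éc. Norm. Sup. **18** (1985), pp. 287–343.

**[Du]** Dujardin, R., *Hénon-like mappings in $\mathbb C^2$*, Amer. J. Math. **126** (2004), pp. 439–472.

**[EH]** Earle, C., and Hamilton, R., *A fixed point theorem for holomorphic mappings*, Proc. Sympos. Pure Math. **16** (1970), pp. 61–65.

**[FM]** Friedland, S., and Milnor, J., *Dynamical properties of plane polynomial automorphisms*, Ergodic Theory Dynam. Systems **9** (1989), pp. 67–99.

**[Ha]** Hayden, K., *Corks, covers, and complex curves*, arXiv:2107.06856.

**[HMT]** Hazard, P., Martens, M., and Tresser, C., *Infinitely many moduli of stability at the dissipative boundary of chaos*, Trans. Amer. Math. Soc. **370** (2018), pp. 27–51.

**[HO]** Hubbard, J., and Oberste-Vorth, R., *Hénon mappings in the complex domain II: projective and inductive limits of polynomials*, in *Real and Complex Dynamical Systems*, Kluwer, 1995, pp. 89–132.

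**[Mi]** Milnor, J., *On the Betti numbers of real varieties*, Proc. Amer. Math. Soc. **15** (1964), pp. 275–280.

**[Mo]** Moser, J., *Stable and Random Motions in Dynamical Systems*, Princeton Univ. Press, 1973.

**[N]** Newhouse, S., *Diffeomorphisms with infinitely many sinks*, Topology **13** (1974), pp. 9–18.

**[O]** Oberste-Vorth, R., *Complex horseshoes and the dynamics of mappings of two complex variables*, Thesis, Cornell University, 1987; arXiv:math/0507073.

**[R1]** Rudolph, L., *Algebraic functions and closed braids*, Topology **22** (1983), pp. 191–202.

**[R2]** Rudolph, L., *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. **58** (1983), pp. 1–37.

**[SS]** Shub, M., and Sullivan, D., *A remark on the Lefschetz fixed point formula for differentiable maps*, Topology **13** (1974), pp. 189–191.

**[S]** Słodkowski, Z., *Holomorphic motions and polynomial hulls*, Proc. Amer. Math. Soc. **111** (1991), pp. 347–355.
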